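\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dan}{\Delta_{\rm an}}
\newcommand{\Dmin}{\Delta_{\rm min}}
\begin{document}

\title{Exact Activation Energy of the Quasiparticle Transport Rate\\ in a Clean $d$-Wave Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-temperature conductivity of a clean $d$-wave superconductor from the full linearized Boltzmann equation for quasiparticle collisions. The transport rate $1/\tau$ falls exponentially, but its activation energy is the \emph{median} of three kinematic thresholds, and not the umklapp gap to which it has been attributed. For a standard band of $\rm YBa_2Cu_3O_7$ the median is at least $5/3$ times the umklapp gap. It lies between 90\% and 100\% of the antinodal gap, and remains there when underdoping moves the nodes so as to close the umklapp gap. For this band the two-fluid Drude form is exact up to a relative error of order $T^2$. The thermal conductivity has the \emph{same} activation energy as the electrical conductivity. The exponents are proved by matching upper and lower bounds.
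\end{abstract}
\maketitle

Microwave and THz measurements on $\rm YBa_2Cu_3O_{7-\delta}$ (YBCO) show that the quasiparticle transport rate collapses below $T_c$ \cite{nuss,bonn,hosseini}. Buhleier \emph{et al.} \cite{buhleier} fitted a two-fluid model to THz data on Pr-substituted films. They found an exponential drop of $1/\tau$ at every superconducting composition and proposed that it is universal. Their analysis assumes a single Drude rate and does not identify the energy scale of the drop.

The accepted explanation is due to Walker and Smith \cite{walker}. The total inelastic rate varies as $T^3$ \cite{quinlan}, but an umklapp collision needs a minimum energy $\Delta_U$. They obtained $1/\tau\sim T^2e^{-\Delta_U/T}$ for charge transport at $T\ll\Delta_U$, and assigned the $T^3$ rate to heat transport. Duffy, Hirschfeld and Scalapino \cite{duffy} computed both rates for a realistic band and predicted a marked increase of the electrical rate on underdoping. Rosch and Howell \cite{howell} studied the corresponding optical threshold at $T=0$, and Cavanagh and Powell \cite{cavanagh} used $\Delta_U$ to distinguish pairing symmetries. In Refs.~\cite{walker,duffy,cavanagh} the transport rate is identified with the rate of umklapp events. The kinetic equation is not solved.

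Here we obtain the exact activation energy of the kinetic equation and show that this identification fails as $T\to0$. The cheapest umklapp collisions relax only a fraction $O(T^2)$ of the current. The rest decays through a more costly process, which for the YBCO band is tied to the antinodal gap. This gives a derivation of the line shape assumed in Ref.~\cite{buhleier}, and of an exponential law that survives underdoping.

The idea that a single umklapp process leaves a pseudo-momentum conserved is due to Rosch and Andrei \cite{rosch}, who treated one-dimensional wires with a memory matrix on two chosen slow variables. In two dimensions one must classify collisions over the whole zone and prove that there are no further slow modes. For the latter we develop a quantitative form of Spohn's argument on collision invariants \cite{spohn}.

We set $\hbar$, $k_B$, the electron charge and the lattice constant to one. The quasiparticle energy is $E=(\xi^2+\Delta^2)^{1/2}$, and the group velocity is $u=\nabla E$. The band $\xi(k)$ and gap $\Delta(k)$ are real analytic, periodic, independent of $T$, and even in $k_x$ and in $k_y$. Under $k_x\leftrightarrow k_y$, $\xi$ is even and $\Delta$ is odd. We assume that $E$ vanishes only at the nodes $(\pm k_N,\pm k_N)$, with $0<k_N<\pi$ and $k_N\ne\pi/2$. There $v_F=|\nabla\xi|>v_\Delta=|\nabla\Delta|>0$. We also assume that $E$ has no secondary valleys, meaning that every set
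\[
V_h=\{k\in[0,\pi]^2:E(k)\le h\}
\]
is connected.

A collision has four legs $k_i$, with $s_i=1$ for incoming and $s_i=-1$ for outgoing quasiparticles. We include scattering ($2\leftrightarrow2$) as well as decay and recombination ($1\leftrightarrow3$). The collision energy is $\cE=\frac12\sum_iE_i$, so each $E_i\le\cE$. The golden-rule measure, summed over channels, is
\begin{equation}
d\nu=W\sum_{G\in2\pi\mathbb Z^2}\delta\Big(\sum_is_ik_i-G\Big)\,\delta\Big(\sum_is_iE_i\Big)\prod_id^2k_i .
\end{equation}
It is carried by the five-dimensional manifold of collisions with no leg at a node and no three equal velocities. The excluded set has lower dimension. On this manifold the projection to each leg is a submersion, so each one-leg marginal of $\nu$ has a density.

Define the coherence angles $\theta_i=\arg[s_i(\xi_i+i\Delta_i)]$. Call a collision \emph{generic} if no three velocities coincide and no three angles coincide. A collision with one leg at a node is called generic if the other three velocities are distinct and the other three angles are distinct. We assume that $W\ge0$ is independent of $T$, has the lattice symmetry, and lies between positive constants near each generic collision. We also assume that the equilibrium collision rate is finite, that is, $\int d\nu<\infty$.

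The positivity assumption allows for the zeros of BCS coherence factors. For an on-site interaction, each amplitude is a product of two determinants of Nambu spinors. The spin sum gives $W\propto S_{12}S_{34}+S_{13}S_{24}+S_{14}S_{23}$ with $S_{ij}=\sin^2[(\theta_i-\theta_j)/2]$. This vanishes only when three angles coincide.

Write the deviation from equilibrium as $f(1-f)\phi$, where $f$ is the Fermi function of $E$. Let $\langle\phi,\chi\rangle=\int f(1-f)\phi\chi\,d^2k/(2\pi)^2$, with norm $\|\cdot\|$. The linearized collision operator $L$ is defined by the quadratic form
\begin{equation}
\cD[\phi]=\int\frac{(\delta\phi)^2\,d\nu}{\prod_i2\cosh(E_i/2T)},\qquad
\delta\phi=\sum_is_i\phi(k_i).
\label{form}
\end{equation}
The thermal factor lies between $e^{-\cE/T}/16$ and $e^{-\cE/T}$. With $v=\partial_x\xi$ and $j=E\partial_xE$, the quasiparticle conductivities per layer are
\begin{equation}
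\sigma(\omega)=\frac2T\langle v,(L-i\omega)^{-1}v\rangle,\qquad
\kappa=\frac2{T^2}\langle j,L^{-1}j\rangle .
\label{cond}
\end{equation}
The London term is to be added to $\sigma$. As usual in a superconductor, $\kappa$ is taken at zero electric field. Both $v$ and $j$ lie in the invariant subspace $\cH$ of functions odd in $k_x$ and even in $k_y$. We work in $\cH$ and denote the three lowest min--max values of $L$ by $\gamma_1\le\gamma_2\le\gamma_3$.

To classify collisions, take $-\pi<k_x<\pi$ and put $Q={\rm sgn}\,k_x$. The four numbers $s_ik_{ix}$ add up to a multiple of $2\pi$. If exactly two are positive, their sum lies in $(-2\pi,2\pi)$, so $\delta Q=\delta k_x=0$. If exactly three are positive, the sum is $0$ or $2\pi$. If all four are positive, it is $2\pi$. Up to an overall sign, there are thus just three classes, $A$, $B$ and $C$, that change $Q$ or $k_x$ (Table~I). Class $\alpha$ conserves
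\begin{equation}
\psi_\alpha=k_x-k_\alpha Q,\qquad (k_A,k_B,k_C)=(\pi/2,\,0,\,\pi).
\end{equation}
On the plane $S={\rm span}(Q,k_x)$, each class defines a linear functional $\ell_\alpha$ by $\delta\phi=\pm\ell_\alpha(\phi)$. Any two of these functionals are independent.

Let $\Delta_\alpha$ be the $\nu$-essential infimum of $\cE$ in class $\alpha$. The umklapp gap is $\Delta_U=\min(\Delta_A,\Delta_C)$. We write
\begin{equation}
\Dmin=\min(\Delta_A,\Delta_B,\Delta_C),\qquad
\Delta_*={\rm median}(\Delta_A,\Delta_B,\Delta_C).
\end{equation}

Our main result is that, under the assumptions above, as $T\to0$,
\begin{gather}
-T\ln\gamma_1\to\Delta_*,\qquad -T\ln\gamma_2\to\Dmin,\qquad \liminf T\ln\gamma_3\ge0,
\label{rates}\\
T\ln\sigma(0)\to\Delta_*,\qquad T\ln\kappa\to\Delta_* .
\label{dc}
\end{gather}
If $\Dmin<\Delta_*$, then in addition, uniformly for ${\rm Im}\,\omega\ge0$,
\begin{equation}
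\sigma(\omega)=\frac{D\tau}{1-i\omega\tau}\,[1+O(T^2)],\qquad
\tau=\frac1{\gamma_1},\quad D=\frac2T\|v\|^2 .
\label{drude}
\end{equation}
Here $D$ is the whole normal-fluid weight. In the same case, with $\alpha$ the class of lowest threshold,
\begin{equation}
\frac{\kappa}{T\sigma(0)}=\frac{81\,\zeta(3)^2}{8\ln^22}\,\frac{T^2}{v_F^2(k_N-k_\alpha)^2}\,[1+o(1)].
\label{lorenz}
\end{equation}
We prove these statements first and then evaluate $\Delta_*$ for YBCO. Below, $K$ denotes positive constants independent of $T$ and $\phi$.

The thresholds are positive. Since the nodes are conical, $E\ge v_0|k_x-k_NQ|$ for some $v_0>0$. Hence
\begin{equation}
2\cE\ge v_0|\delta k_x-k_N\delta Q|,
\label{mismatch}
\end{equation}
which gives $\Delta_\alpha\ge v_0|k_N-k_\alpha|$.

The thresholds are also finite. Consider incoming momenta $(x,y)$ and $(\pi-x,y')$, and outgoing momenta $(-x,y)$ and $(x-\pi,y')$, with $0<x<\pi$. This is a collision of class $A$. It is generic on the dense set where both incoming legs have $u_x\ne0$. Letting the first leg approach a node gives
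\begin{equation}
\Delta_A\le\min_yE(\pi-k_N,y).
\label{Aup}
\end{equation}
For the other classes, use the flow $\Phi_t$ on pairs $(k,k')$ generated by the vector field
\begin{equation}
Z:\qquad \dot k=-\dot k'=[u(k)-u(k')]^\perp ,
\label{flow}
\end{equation}
where $\perp$ is rotation by $90^\circ$. It conserves total momentum and energy. If $u(k)\ne u(k')$, the collisions $(k,k')\to\Phi_t(k,k')$ with small $|t|$ are generic. They parametrize a neighborhood of forward scattering, and there $d\nu=W\,d^2k\,d^2k'\,dt$. Take $k$ near the line $k_x=\pi$, and $k'$ arbitrarily near a node with $u_y(k')\ne u_y(k)$. For an open set of parameters the flow carries $k$ across the line, which is a collision of class $C$. The line $k_x=0$ gives class $B$ in the same way. Thus
\begin{equation}
\Delta_C\le\min_yE(\pi,y)\equiv\Dan,\qquad \Delta_B\le\min_yE(0,y).
\label{Cup}
\end{equation}

Upper bounds on the rates follow from trial functions. Let $\psi=\psi_\alpha$ for a class of lowest threshold. Then $\delta\psi=0$ for almost every collision with $\cE<\Delta_*$, so
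\begin{equation}
\cD[\psi]\le Ke^{-\Delta_*/T}.
\label{trial}
\end{equation}
For $\phi=aQ+bk_x$ with $a^2+b^2=1$, we have $\cD[\phi]\le Ke^{-\Dmin/T}$. Integration over a disc of radius $T$ about a node gives $\|\phi\|^2\ge T^4/K$. The min--max principle yields
\begin{equation}
\gamma_1\le KT^{-4}e^{-\Delta_*/T},\qquad \gamma_2\le KT^{-4}e^{-\Dmin/T}.
\label{upper}
\end{equation}

The lower bounds rest on an inequality that does not involve $T$. Put
\begin{equation}
\cD_h[\phi]=\int_{\cE\le h}(\delta\phi)^2d\nu\ \le\ 16\,e^{h/T}\cD[\phi].
\label{cut}
\end{equation}
Fix $0<\epsilon<\Dmin/2$, so small that $\Omega=\{0<E<\epsilon\}$ consists of four punctured discs, one in the interior of each quadrant. Let $\Pi\phi\in S$ be the best approximation to $\phi$ in $L^2(\Omega)$. We claim that, for $h\ge\epsilon$ and $\phi\in\cH$,
\begin{equation}
\int_{E\le h}(\phi-\Pi\phi)^2\,d^2k\le K_{h,\epsilon}\,\cD_{h+\epsilon}[\phi].
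\label{key}
\end{equation}
In words, states of energy up to $h$ relax to $S$ through collisions that cost only $\epsilon$ more. The proof has four steps.

a) Let $U,U'$ be discs whose closures avoid the nodes and have disjoint images under $u$. Suppose that $E(k)+E(k')\le h'$ on $U\times U'$. With $\Psi(k,k')=\phi(k)+\phi(k')$, consider the distribution
\[
M_\phi=Z\Psi=[u(k)-u(k')]^\perp\cdot[\nabla\phi(k)-\nabla\phi(k')].
\]
Along the flow (\ref{flow}), $\delta\phi=\Psi-\Psi\circ\Phi_t$. Let $\chi(t)$ be a smooth bump of integral one, supported where these collisions are generic. Since $Z(\Psi\circ\Phi_t)=\partial_t(\Psi\circ\Phi_t)$, integration by parts in $t$ gives
\[
M_\phi=Z\int\chi(t)\,\delta\phi\,dt+\int\chi'(t)\,\delta\phi\,dt .
\]
By Cauchy--Schwarz and the lower bound on $W$, both integrals have $L^2(U\times U')$ norm at most $K\cD_{h'}^{1/2}$. Therefore
\begin{equation}
\|M_\phi\|_{H^{-1}(U\times U')}\le K\,\cD_{h'}[\phi]^{1/2}.
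\label{stepa}
\end{equation}

b) Near a node the velocities approach an ellipse. We can therefore fix three small closed discs $O_1,O_2,O_3$ in $\Omega\cap[0,\pi]^2$ such that no line meets the convex hulls of all three sets $u(O_n)$. Let $\chi_n\ge0$ be a smooth bump of integral one inside $O_n$, and put $\bar u_n=\int\chi_nu$.

Extend $\phi$ periodically to the plane. Let $g=\phi-a-bk_x$ there, with $a,b$ arbitrary constants, so that $M_g=M_\phi$. Define
\[
b_n=\int\chi_n\nabla g,\quad d_n=\int\chi_nu^\perp\!\cdot\nabla g,\quad
[g]=\Big|\int\chi_1g\Big|+\sum_n(|b_n|+|d_n|).
\]
Each of these integrals is a bounded linear functional of $g$ on $L^2(\Omega)$.

Let $p$ be a point with $0<E(p)\le h$. By the choice of the discs, there are two indices $n$ for which $u(p)\notin u(O_n)$ and the two vectors $u(p)-\bar u_n$ are independent. On a small disc $U$ about $p$, testing (\ref{stepa}) against $\chi_n(k')$ gives
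\begin{equation}
\big\|(u-\bar u_n)^\perp\!\cdot\nabla g-u^\perp\!\cdot b_n+d_n\big\|_{H^{-1}(U)}\le K\,\cD_{h+\epsilon}[\phi]^{1/2}.
\label{tested}
\end{equation}
These two relations can be solved for $\nabla g$ with smooth coefficients. Hence $\|\nabla g\|_{H^{-1}(U)}\le K(\cD_{h+\epsilon}^{1/2}+[g])$.

We now use the Ne\v cas inequality \cite{necas}: for $g\in L^2(U)$ with mean $g_U$ on a disc $U$, one has $\|g-g_U\|_{L^2(U)}\le K\|\nabla g\|_{H^{-1}(U)}$. The means on overlapping discs then differ by at most $K(\cD_{h+\epsilon}^{1/2}+[g])$. The set $V_h$ stays connected when its node, an interior point, is removed. Any compact subset $V'$ that avoids the node is therefore covered, together with $O_1$, by a finite connected family of such discs. The term $\int\chi_1g$ fixes the common mean, and we obtain
\begin{equation}
\int_{V'}g^2\le K\big(\cD_{h+\epsilon}[\phi]+[g]^2\big).
\label{garding}
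\end{equation}

c) We next extend (\ref{garding}) to $V'=V_h$. Let $N=(k_N,k_N)$, $N'=(k_N,-k_N)$ and $e_\pm=(1,\pm1)/\sqrt2$. Consider the process $1+2\to3+4$ with
\[
k_1=N,\quad k_2=N'+\rho(e_-+we_+),\quad k_3=N+\rho e_-,\quad k_4=N'+\rho we_+ .
\]
Momentum is conserved. As $\rho\downarrow0$, the energy mismatch divided by $\rho$ tends to $(v_F^2+w^2v_\Delta^2)^{1/2}-v_\Delta(1+|w|)$. This changes sign at $|w|=(v_F^2/v_\Delta^2-1)/2$, so an exact collision exists near that value for small $\rho$.

In the limit, $u_3$ is parallel to $e_-$, $u_4$ is parallel to $e_+$, and $u_2$ is parallel to neither. Also $\theta_3$ and $\theta_4$ tend to $\pm\pi/2$, while $\theta_2$ does not. Choose the sign of $w$ so that the limits of $\theta_3$ and $\theta_4$ differ. For a fixed small $\rho$ the collision is then generic and has $\cE<\epsilon$.

Restrict $\nu$ by a smooth cutoff near this collision, treating $k_1$ as a parameter in a small disc about $N$. With any one of the legs $2,3,4$ also fixed, the gradient of the energy mismatch is a nonzero difference of two velocities. So the marginal densities of these three legs are bounded above. By the implicit function theorem, the marginal density of $k_1$ is bounded below near $N$.

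On these collisions $\delta g=\delta\phi$. Integrate the inequality
\[
g(k_1)^2\le4\big[(\delta\phi)^2+g(k_2)^2+g(k_3)^2+g(k_4)^2\big].
\]
Since $g$ is even in $k_y$, step b) controls the last three terms. This proves (\ref{garding}) on all of $V_h$.

d) It remains to show that $[\phi-\Pi\phi]^2\le K\cD_{2\epsilon}[\phi]$. Because $2\epsilon<\Dmin$, subtracting $\Pi\phi$ does not change $\cD_{2\epsilon}$. If the bound failed, there would be a sequence in $\cH$ with $\Pi\phi_m=0$, $[\phi_m]=1$ and $\cD_{2\epsilon}[\phi_m]\to0$. By (\ref{garding}) with $h=\epsilon$, a subsequence converges weakly in $L^2(\Omega)$. Its limit $\phi$ has $\Pi\phi=0$ and $[\phi]=1$. Passing to the limit in (\ref{tested}) shows that $\nabla\phi$ is smooth on $\Omega$. Passing to the limit in (\ref{stepa}) then shows that $M_\phi=0$ on $\Omega\times\Omega$.

Take three points of $\Omega$ with noncollinear velocities $u^{(n)}$. The values of $\nabla\phi$ there form a triangle with sides parallel to those of the velocity triangle. Hence $F=\nabla\phi-q-\beta u$ vanishes at all three points for some vector $q$ and scalar $\beta$. At any other point, $F$ is orthogonal to the three vectors $(u-u^{(n)})^\perp$, which span the plane. Thus $\nabla\phi=q+\beta u$ throughout $\Omega$.

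Parity forces $\beta=0$ and $q_y=0$, so $\phi$ agrees on $\Omega$ with an element of $S$. Then $\Pi\phi=0$ gives $\phi=0$, contradicting $[\phi]=1$. This proves the bound. Choosing $a+bk_x=\Pi\phi$ on the first quadrant in (\ref{garding}), and using parity, now gives (\ref{key}).

To finish the proof of (\ref{rates}), divide the zone into finitely many shells $(m-1)\epsilon\le E\le m\epsilon$. On each shell $f(1-f)\le e^{-(m-1)\epsilon/T}$. Equations (\ref{key}) and (\ref{cut}) give
\begin{equation}
\|\phi-\Pi\phi\|^2\le Ke^{2\epsilon/T}\cD[\phi].
\label{fast}
\end{equation}
In each class $\alpha$, choose a set of collisions with $\cE\le\Delta_\alpha+\epsilon$, positive $\nu$-measure and bounded marginal densities. Such a set exists because the densities are finite almost everywhere. On it, $\pm\ell_\alpha(\Pi\phi)=\delta\phi-\delta(\phi-\Pi\phi)$. Square this identity, integrate, and apply (\ref{key}) to each leg with $h=\Delta_\alpha+\epsilon$. The result is
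\begin{equation}
\ell_\alpha(\Pi\phi)^2\le K\cD_{\Delta_\alpha+2\epsilon}[\phi]\le Ke^{(\Delta_\alpha+2\epsilon)/T}\cD[\phi].
\label{slow}
\end{equation}

The functionals of the two lowest classes determine $\Pi\phi$. So (\ref{fast}) and (\ref{slow}) give $\gamma_1\ge K^{-1}e^{-(\Delta_*+2\epsilon)/T}$. On the hyperplane where the functional of the second class vanishes, only the lowest class is needed. Thus $\gamma_2\ge K^{-1}e^{-(\Dmin+2\epsilon)/T}$. On the kernel of $\Pi$, which has codimension two, (\ref{fast}) alone gives $\gamma_3\ge K^{-1}e^{-2\epsilon/T}$. Since $\epsilon$ is arbitrarily small, these bounds and (\ref{upper}) prove (\ref{rates}).

The conductivities depend on the overlaps of $\psi$ with the two currents. The linear density of states gives $\|Q\|^2\propto T^2$ and $\|E\|^2/\|Q\|^2\sim9\zeta(3)T^2/(2\ln2)$ to leading order. As $T\to0$,
\begin{equation}
|\langle v,\psi\rangle|\sim\frac{v_F}{\sqrt2}\,|k_N-k_\alpha|\,\|Q\|^2,\qquad
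\langle j,\psi\rangle\sim\tfrac12\|E\|^2 .
\label{overlap}
\end{equation}
The first relation follows by evaluating $v\psi$ at the nodes. For the second, write $f(1-f)j=-\partial_xP(E)$ with $P(E)=\int_E^\infty E'f(1-f)\,dE'$, and integrate by parts. The jumps of $\psi$ lie away from the nodes and contribute exponentially little. The remaining integral is evaluated with $\int_0^\infty EP\,dE=\frac12\int_0^\infty E^3f(1-f)\,dE$. For $J=v$ or $j$,
\[
\frac{\langle J,\psi\rangle^2}{\cD[\psi]}\le\langle J,L^{-1}J\rangle\le\frac{\|J\|^2}{\gamma_1}.
\]
With (\ref{trial}), (\ref{overlap}) and (\ref{rates}), this proves (\ref{dc}).

Suppose now that $\Dmin<\Delta_*$. For small $T$, $\gamma_1$ is a simple isolated eigenvalue. The relative weight of $\psi$ outside its eigenvector is at most $\cD[\psi]/(\gamma_2\|\psi\|^2)$, which is exponentially small. Both $v$ and $\psi$ differ from nonzero multiples of $Q$ by $O(E)$, so the angle between them is $O(T)$. The eigenvector therefore carries a fraction $1-O(T^2)$ of $\|v\|^2$. For $\gamma\ge\gamma_1$ and ${\rm Im}\,\omega\ge0$ we have $|\gamma-i\omega|\ge|\gamma_1-i\omega|$, and the spectral theorem gives (\ref{drude}). At $\omega=0$ the relative contribution of the other modes to $\sigma$ and $\kappa$ is exponentially small. Hence $\kappa/T\sigma(0)\sim\langle j,\psi\rangle^2/(T\langle v,\psi\rangle)^2$, which is (\ref{lorenz}).

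We turn to the YBCO band of Ref.~\cite{duffy},
\begin{equation}
\xi=-2t_1(X+Y)-4t_2XY-\mu,\qquad \Delta=\tfrac12\Delta_0(X-Y),
\label{band}
\end{equation}
with $X=\cos k_x$, $Y=\cos k_y$ and $t_2=-0.35\,t_1$. We allow any $0<\Delta_0\le0.4\,t_1$ and any $\mu$ for which $c=\cos k_N$ satisfies $0<c\le0.31$. This range extends from the optimally doped node position of Ref.~\cite{duffy}, $k_N\approx0.4\pi$, up to $\pi/2$, which the node approaches as holes are removed. We show that throughout this range
\begin{equation}
0.9\,\Dan\le\Delta_*\le\Dan,\qquad
\Dmin=\Delta_U\le\min(0.54\,\Dan,\ 2c\Delta_0),
\label{ybco}
\end{equation}
and that $\Delta_*=\Dan$ exactly for $c\le0.15$. The antinodal gap $\Dan$ was defined in (\ref{Cup}).

Put $r=0.7$, $z=1-rX$, $z'=1-rY$ and $z_0=1-rc\ge0.783$. Then $\xi=(2t_1/r)(zz'-z_0^2)$ and $\Delta=(\Delta_0/2r)(z'-z)$. The conditions at the nodes are immediate. To check connectedness, note that $(z,z')\mapsto(zz',z'-z)$ is a homeomorphism of the positive quadrant onto a half-plane. For $m>0$, the sign of $z'-m$ is that of $zz'+m(z'-z)-m^2$, and similarly for $z-m$. The image of $[0,\pi]^2$ in the $(\xi,\Delta)$ plane is thus an intersection of half-planes. The image of $V_h$ is its intersection with a disc, so $V_h$ is connected.

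At fixed $x=|k_x|$, the point $(\xi,\Delta)$ moves along a straight line as $Y$ varies. The distance of this line from the origin gives
\begin{equation}
E\ge|H(x)|,\qquad H=\frac{\Delta_0}{2r}\Big(\frac{R_0^2}{R}-R\Big),
\label{H}
\end{equation}
where $R^2=z^2+\eta^2$, $R_0^2=z_0^2+\eta^2$ and $\eta=\Delta_0/4t_1\le0.1$. For $x\ge k_N$ the bound is attained, because the minimizing $Y$ lies between the zeros of $\xi$ and $\Delta$, and both zeros are in $[-1,1]$. In particular $\Dan=-H(\pi)$. The function $H$ decreases with $z$. It is also convex in $z$, since $z,z_0>\eta$ and
\[
\frac{2r}{\Delta_0}R^5\frac{d^2H}{dz^2}=z^2(2z_0^2+\eta^2)-\eta^2(z_0^2+2\eta^2)>0 .
\]

For class $A$, Eq.~(\ref{Aup}) gives $\Delta_A\le2c\Delta_0/[(1+rc)^2+\eta^2]^{1/2}$. As $z/R$ increases with $z$,
\[
\frac{\Delta_A}{\Dan}\le\frac{4c(1+r)}{(1+rc)(1+c)(2+r-rc)} .
\]
The right side increases with $c$ and is below $0.54$ at $c=0.31$.

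For class $C$, put $y_i=\pi-x_i$, so that $y_1+y_2+y_3=y_4\le\pi$. The function $1-\cos y$ is superadditive on $[0,\pi]$, because
\[
\cos y+\cos y'-1-\cos(y+y')=4\sin\tfrac y2\,\sin\tfrac{y'}2\,\cos\tfrac{y+y'}2\ge0 .
\]
The quantity $H(\pi-y)+\Dan$ is a convex increasing function of $1-\cos y$ that vanishes at zero. It is therefore superadditive in $y$ as well. This gives
\[
2\cE\ge H(x_4)-H(x_1)-H(x_2)-H(x_3)\ge2\Dan .
\]
Together with (\ref{Cup}), it shows that $\Delta_C=\Dan$.

For class $B$, we have $x_1+x_2+x_3=x_4$, and it suffices to consider $\cE<\Dan$. Let $\cos x_0=0.93$, so that $z(x_0)=0.349$. By (\ref{H}), $H(x_0)\ge\Dan$ is equivalent to $R(x_0)R(\pi)\le R_0^2$. This holds because
\[
(0.349^2+\eta^2)(1.7^2+\eta^2)\le(0.783^2+\eta^2)^2\quad\text{for }\eta\le0.1 .
\]
Every leg therefore has $x_i>x_0$.

For $x_0\le x<k_N$, write $H=\Delta_0(z/R)(\cos x-c)(z_0+z)/(2z)$. Concavity of the sine gives $\cos x-c\ge\frac12(k_N-x)(\sin x+\sin k_N)$. Using also $(z_0+z)^2\ge4z_0z$, we find
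\[
\frac{H(x)}{k_N-x}\ge\Delta_0\,\frac zR\,\frac{z_0(\sin x+\sin k_N)}{z_0+z}.
\]
Here $z/R\ge0.96$. The last fraction is a concave function of $\cos x$ divided by a positive linear one, so its minimum is at an endpoint. It is at least $0.95$ at $k_N$, and at least $0.783(0.367+0.95)/1.132>0.91$ at $x_0$. Consequently every leg obeys
\[
E_i\ge\lambda(k_N-x_i),\qquad\lambda=0.87\,\Delta_0 .
\]

Convexity of $H$ also gives $E_4\ge I(x_4)$, where $I(x)=\Dan(c-\cos x)/(1+c)$. From (\ref{H}),
\[
\Dan\le\Delta_0\frac{(1+r)^2-z_0^2}{2r(1+r)}=\Delta_0(1+c)\frac{1+r+z_0}{2(1+r)} .
\]
The first form shows that $\Dan\le0.957\Delta_0=1.1\lambda$. The second shows that $0\le I'\le\lambda$.

Set $x_*=\min(\pi,\,3k_N-1.1)$. If $x_4\ge x_*$, then $\cE\ge E_4\ge I(x_*)$. If $x_4<x_*$, then
\[
2\cE\ge\lambda(3k_N-x_4)+I(x_4)\ge\lambda(3k_N-x_*)+I(x_*)\ge\Dan+I(x_*).
\]
Since $I(x_*)\le\Dan$, both cases give $\Delta_B\ge I(x_*)$. For $c\le0.15$ we have $x_*=\pi$, so $\Delta_B\ge\Dan$. For $0.15<c\le0.31$ we have $\pi-x_*\le0.475$, so $I(x_*)/\Dan\ge1-0.113/1.15>0.9$. Thus $A$ is the lowest class and $\Delta_*=\min(\Delta_B,\Delta_C)$. This proves (\ref{ybco}) and the equality for $c\le0.15$.

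The role of the umklapp gap is now clear. It governs the second rate $\gamma_2$, whose mode carries at most a fraction $O(T^2)$ of the current. The collisions of Ref.~\cite{walker} destroy crystal momentum but conserve $k_x-\frac\pi2Q$, which at the nodes is proportional to the current. Collisions between nodal quasiparticles do not limit $\kappa$ either, because the heat current overlaps the same conserved quantity.

The numbers in (\ref{ybco}) refer to four-leg collisions, as do Refs.~\cite{walker,duffy,cavanagh}. Higher orders can lower $\Delta_*$, but no finite order closes it. Suppose we add a finite measure of collisions with an even number of legs, at most $2n$, and with absolutely continuous marginals. The classes become $(\delta Q,\delta k_x)=(2m,2\pi l)$, with integers $l$ and $|m|\le n$. Inequality (\ref{key}) still holds. If $k_N/\pi$ is not a fraction with denominator at most $n$, the proof of (\ref{rates}) and (\ref{dc}) is unchanged. One takes $\psi=mk_x-\pi lQ$ for the lowest class, and $\Delta_*$ is the least energy at which two linearly independent classes are open. For two such classes,
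\[
|m'(mk_N-\pi l)-m(m'k_N-\pi l')|\ge\pi .
\]
Equation (\ref{mismatch}) then gives $\Delta_*\ge\pi v_0/(2n)$, however close the node is to a commensurate position.

These results concern the limit $T\to0$ of the kinetic equation at fixed band parameters. We have not determined the prefactor of $\tau$, and the error in (\ref{drude}) need not be uniform as $k_N\to\pi/2$. That error refers to the complex conductivity. For the real part alone, the relative error is $O[T^2(1+|\omega|\tau)]$. A constant impurity rate $\Gamma$ is included in (\ref{drude}) by the shift $\omega\to\omega+i\Gamma$. Phonons and energy-dependent disorder are not included, so a fit to the alloy data of Ref.~\cite{buhleier} would need more input.

In conclusion, the quasiparticle collision operator of a clean $d$-wave superconductor has exactly two exponentially slow modes with the symmetry of a given current component. Both dc conductivities are activated with the median of three thresholds. For the YBCO band, the slower mode carries nearly all of the normal-fluid weight and produces a single Drude line. Its activation energy is within 10\% of the antinodal gap over the whole doping range considered, even where the umklapp gap tends to zero.

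\begin{table}[h]
\caption{The three collision classes. Here $x_i=|k_{ix}|$, with the legs suitably numbered. The last column refers to the band (\ref{band}).}
\begin{tabular}{|c||c|c|c|c|}
\hline
Class & $\pm(\delta Q,\delta k_x)$ & Constraint & Conserved $\psi_\alpha$ & Threshold\\ \hline\hline
$A$ & $(4,2\pi)$ & $x_1+x_2+x_3+x_4=2\pi$ & $k_x-\frac\pi2Q$ & $\le0.54\,\Dan$\\ \hline
$B$ & $(2,0)$ & $x_1+x_2+x_3-x_4=0$ & $k_x$ & $\ge0.9\,\Dan$\\ \hline
$C$ & $(2,2\pi)$ & $x_1+x_2+x_3-x_4=2\pi$ & $k_x-\pi Q$ & $=\Dan$\\ \hline
\end{tabular}
\end{table}

\end{document}
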